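\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{corr}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{df}{Definition}

\newcommand{\RM}{\mathbb{R}}
\newcommand{\SM}{\mathcal{S}}
\newcommand{\VM}{\mathcal{V}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\fp}{\operatorname{f.p.}\!\int_0^1}

\title{The Threshold of Modulational Instability for Generalized Korteweg--de Vries Waves of Arbitrary Amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the sign of the Bronski--Johnson modulational instability index for all positive periodic traveling waves of the generalized KdV equation with nonlinearity $u^{p+1}$, for every real $p>1$. Among the waves with a given trough and crest there is a single critical period: shorter waves are unstable and longer waves are modulationally stable. The critical period is finite exactly when the limiting solitary wave satisfies the strict Vakhitov--Kolokolov condition. The same law holds for a class of convex nonlinearities which includes the exponential.

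We then classify the classical family of positive solutions of $u_{xx}+u^{p+1}=cu$. All of these waves are modulationally stable for $p\le2$, and all are unstable for $p\ge4$. For $2<p<4$ the stability changes exactly once between the equilibrium and the solitary wave. This connects the small amplitude threshold $p=2$ with the solitary wave threshold $p=4$. The proofs use neither integrability nor numerical computation.
\end{abstract}

\tableofcontents

\section{Introduction and Preliminaries}

In this paper we ask which periodic waves of the generalized KdV (gKdV) equation
\begin{equation}\label{gkdv}
u_t=u_{xxx}+(f(u))_x-cu_x
\end{equation}
are stable to slow modulations. The equation is written in a frame moving with the wave, and our main example is the power law $f(u)=u^{p+1}$. With $F'=f$, a stationary solution satisfies
\begin{equation}\label{profile}
u_x^2=R(u):=2E+2au+cu^2-2F(u)
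\end{equation}
for constants $a$ and $E$. Bronski and Johnson \cite{BJ} attached to each periodic solution an index $\Delta(a,E,c)$ whose sign decides the nature of the linearized spectrum near the origin. Their formula is valid at every amplitude. It is, however, a difference of products of derivatives of period integrals, and its sign cannot be read off. We find this sign in two settings.

First, we fix the trough $u_-$ and the crest $u_+$ and let the period vary. For $f(u)=u^{p+1}$ with $p>1$ and $u_->0$, and for a class of other convex nonlinearities, there is a critical period $T_*\in(0,\infty]$ such that $\Delta<0$ for $T<T_*$ and $\Delta>0$ for $T>T_*$ (Theorem \ref{critical}). Moreover, $T_*$ is finite if and only if the momentum of the limiting solitary wave has positive derivative with respect to the speed. Thus one condition at infinite period decides whether the family contains any modulationally stable wave. For the power law this gives the whole stability diagram (Theorem \ref{diagram}). Modulo scaling the positive waves fill a square, and the stable ones lie below a single monotone analytic curve.

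Secondly, we follow the classical family with $a=0$ from the equilibrium to the solitary wave. We prove that $\Delta>0$ along the entire family if $1<p\le2$, that $\Delta<0$ along the entire family if $p\ge4$, and that $\Delta$ changes sign exactly once if $2<p<4$ (Theorem \ref{classical}). It was suggested in \cite{BJ} that periodic waves lose stability before solitary waves do, and that they lose it through modulation before a real eigenvalue appears. Corollary \ref{order} gives a precise form of both statements.

The question goes back to Whitham \cite{W}, and $\Delta$ detects the hyperbolicity of his modulation system \cite{JZ,BNR}. Its sign is known in the integrable cases. For KdV we refer to Levermore \cite{L} and Bottman and Deconinck \cite{BD}, and for modified KdV to Driscoll and O'Neil \cite{DO} and Bronski, Johnson and Kapitula \cite{BJK}. For other powers $p>1$, the published proofs we know of concern limiting regimes. H\v{a}r\v{a}gu\c{s} and Kapitula \cite{HK} found the threshold $p=2$ for small waves with $a=0$, and small waves of more general equations are treated in \cite{MR,KD}. Solitary waves have the threshold $p=4$ \cite{BSS,PW}, and nearby periodic waves were studied by Gardner \cite{G} and in \cite{BJ}. Benzoni-Gavage, Mietka and Rodrigues \cite{BMR} analyzed the modulation system in both limits for general nonlinearities. The closest work at finite amplitude is \cite{BJK,BHJ}, where Picard--Fuchs equations reduce $\Delta$ to moments of the wave, which are then evaluated numerically in non-integrable examples.

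We start by writing $\Delta$ as the discriminant of a binary quartic. This is classical invariant theory applied to the formula of \cite{BJ} and the moments of \cite{BJK}, and we use it only as a convenient language. The main work is in two inequalities, Lemmas \ref{trans1} and \ref{trans2}, which show that a zero of $\Delta$ can be crossed in only one direction. Their use of convexity is in the spirit of the work of Schaaf \cite{S} and Chicone \cite{C} on period functions.

Section 2 contains the global properties of the index. Section 3 studies its zeros and establishes the critical period. Section 4 treats the power law, and Section 5 gives examples and remarks. One inequality is verified in the appendix.

Our instability results are statements of spectral instability on $L^2(\RM)$. Our stability results concern the spectrum near the origin only, and we make no claim about the rest of the spectrum.

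\subsection{Preliminaries}

Let $u$ be a periodic solution of \eqref{profile}, so that $R>0$ between two simple zeros $u_-<u_+$. We assume that $f$ is real analytic near $[u_-,u_+]$. The period, mass and momentum are
\[
T=\oint\frac{du}{\sqrt R},\qquad M=\oint\frac{u\,du}{\sqrt R},\qquad P=\oint\frac{u^2\,du}{\sqrt R},
\]
where the contour encircles $[u_-,u_+]$ and is oriented so that $T>0$. Such a loop integral of a half-integer power of $R$ is twice the Hadamard finite part, denoted f.p., of the integral over the interval. Finite parts may therefore be differentiated in parameters, integrated by parts without boundary terms, and transformed by analytic changes of variable.

Writing $\{\cdot,\cdot\}_{E,c}$ and so on for Jacobian determinants, set
\[
B=\{T,P\}_{E,c}+2\{M,P\}_{a,E},\qquad
\Delta=\frac12B^3-\frac{27}{4}\{T,M,P\}_{a,E,c}^2 .
\]
We use the following results of \cite{BJ}. In terms of the spectral parameter $\mu$ and the Floquet exponent $\xi$, the periodic Evans function of the linearization of \eqref{gkdv} has the expansion
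\[
-(i\xi)^3+\tfrac12B\,i\xi\mu^2-\tfrac12\{T,M,P\}_{a,E,c}\,\mu^3+O\big((|\mu|+|\xi|)^4\big).
\]
If $\Delta>0$ and $\{T,M,P\}_{a,E,c}\ne0$, the spectrum near the origin is a triply covered segment of the imaginary axis. If $\Delta<0$, it contains two curves through the origin transverse to that axis.\footnote{In \cite{BJ} this is stated for $\{T,M,P\}_{a,E,c}\neq0$. If the Jacobian vanishes and $\Delta<0$, then $B<0$. The leading part still has two simple non-real roots $\mu/(i\xi)$, and the same implicit function argument applies.} Finally, if the orientation index $\{T,M,P\}_{a,E,c}$ is negative, there is a real unstable periodic eigenvalue.

\begin{df}
A wave is modulationally stable if $\Delta>0$, marginal if $\Delta=0$, and modulationally unstable if $\Delta<0$.
\end{df}

From now on we assume that $f''>0$ on $[u_-,u_+]$. We denote divided differences by $F[\cdot,\dots,\cdot]$, and recall that a divided difference of order $k$ is an average of $F^{(k)}/k!$. The values $u_\pm$ and $c$ determine $a$ and $E$, and
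\[
R(u)=(u-u_-)(u_+-u)\big(2F[u_-,u,u_+]-c\big).
\]
Put $A=u_+-u_-$ and $s=(u-u_-)/A$, and define
\[
\sigma=2AF[u_-,u_-,u_+,u_+],\qquad c_*=2F[u_-,u_-,u_+],\qquad \delta=\frac{c_*-c}{\sigma}.
\]
Then
\begin{equation}\label{normal}
R=\sigma A^2s(1-s)Q(s),\qquad Q=\delta+v,\qquad v(s)=s-s(1-s)h(s),
\end{equation}
where
\[
v(s)=s\,\frac{F[u_-,u_-,u,u_+]}{F[u_-,u_-,u_+,u_+]},\qquad
h(s)=A\,\frac{F[u_-,u_-,u,u_+,u_+]}{F[u_-,u_-,u_+,u_+]}.
\]
These two functions do not depend on $c$. We have $v(0)=0$, $v(1)=1$ and $v'>0$, and hence $h(0)=1-v'(0)<1$. With $\phi(s)=f''(u_-+As)$, three differentiations of \eqref{normal} give
\begin{equation}\label{third}
\big(s(1-s)v\big)'''=-C\phi,\qquad C=2A/\sigma>0 .
\end{equation}

The waves with trough $u_-$ and crest $u_+$ are parameterized by $\delta\in(0,\infty)$. Their period is
\[
T=\frac{2}{\sqrt\sigma}\int_0^1\frac{d\omega}{\sqrt{\delta+v}},\qquad d\omega=\frac{ds}{\sqrt{s(1-s)}},
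\]
which decreases strictly from $\infty$ to $0$ as $\delta$ increases. At $\delta=0$ one obtains a solitary wave of speed $c_*$, with background $u_-$ and crest $u_+$. An equivalent parameter is
\[
\theta=\sqrt{\frac{\delta}{1+\delta}}=\left|\frac{u_{xx}\text{ at the trough}}{u_{xx}\text{ at the crest}}\right|^{1/2}\in(0,1).
\]

\section{Global Structure of the Index}

In this section we reduce the sign of $\Delta$ to the sign of a minimum, and derive two comparison principles. For a polynomial $g$ let
\[
\Lambda(g)=\partial_E\int_0^Tg(u)\,dx=-\oint gR^{-3/2}du,
\]
and for a Lipschitz function $G$ on $[0,1]$ let
\begin{equation}\label{Sdef}
\SM(G)=\int_0^1\frac{(1-s)G(0)+sG(1)-G(s)}{(s(1-s))^{3/2}}\,ds .
\end{equation}
Thus $\SM$ measures how far $G$ lies below its chord. It annihilates linear functions and is bounded by $2\pi$ times the Lipschitz constant. Increasing $G$ while keeping its end values decreases $\SM(G)$.

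The loop integral of a linear function against $(s(1-s))^{-3/2}$ vanishes, as one sees by moving the contour to infinity. Hence $\SM(G)=-\fp G\,(s(1-s))^{-3/2}ds$, and
\[
\Lambda(g)=2\sigma^{-3/2}A^{-2}\,\SM(gQ^{-3/2}).
\]
For a real linear function $\ell=\alpha(1-s)+\beta s$ we define
\begin{equation}\label{qdef}
q(\ell)=\SM(\ell^4Q^{-3/2}),\qquad q_{\min}=\min_{\alpha^2+\beta^2=1}q(\ell).
\end{equation}
Roots of the binary quartic $q$ are understood projectively.

\begin{prop}\label{quartic}
The index has the following properties:
\begin{enumerate}
\item[(i)] $q$ has at most two real roots, counted with multiplicity.
\item[(ii)] $\sgn\Delta=\sgn q_{\min}$.
\item[(iii)] If $\Delta>0$, then $\{T,M,P\}_{a,E,c}>0$.
\end{enumerate}
\end{prop}

\begin{proof}
For $\ell\ne0$ we have $\partial_\alpha\partial_\beta q=12\,\SM(s(1-s)\ell^2Q^{-3/2})<0$. If $q$ had more than two real roots, it would be a product of real linear factors. By Rolle's theorem $\partial_\alpha\partial_\beta q$ would then have a real root. This proves (i).

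Let $m_j=\Lambda(u^j)$. Differentiation under the integral sign gives
\[
T_E=m_0,\quad T_a=M_E=m_1,\quad 2T_c=M_a=P_E=m_2,\quad 2M_c=P_a=m_3,\quad 2P_c=m_4 .
\]
Therefore $B=I/2$, $\{T,M,P\}_{a,E,c}=-J/2$ and $16\Delta=I^3-27J^2$, where
\[
I=m_0m_4-4m_1m_3+3m_2^2,\qquad J=\det(m_{i+j})_{0\le i,j\le2}.
\]
These are the classical invariants of the quartic $\Lambda((X+Yu)^4)$, and $I^3-27J^2$ is a positive multiple of its discriminant \cite{O}. The signs of $J$ and of the discriminant are unchanged by real linear substitutions and positive factors, so we may compute them from $q$.

Since $Q$ is increasing, $(1-s)^4Q^{-3/2}$ lies below its chord, and so $q(1-s)>0$. If $q_{\min}<0$, then $q$ changes sign. By (i) it has two simple real roots and a pair of non-real roots, so $\Delta<0$. If $q_{\min}=0$, it has a multiple root and $\Delta=0$.

If $q_{\min}>0$, then $q$ is a product of two positive definite quadratic forms. Diagonalizing them simultaneously, we find a basis in which
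\[
q(X\ell_1+Y\ell_2)=X^4+6\lambda X^2Y^2+Y^4,\qquad\lambda>0 .
\]
In the basis $\ell_1^2,\ell_1\ell_2,\ell_2^2$, the form $g\mapsto\SM(g^2Q^{-3/2})$ on quadratic polynomials has eigenvalues $\lambda$ and $1\pm\lambda$. It is negative at $g=s(1-s)$, so $\lambda>1$. In this basis $J=\lambda(1-\lambda^2)<0$ and $I^3-27J^2=(1-9\lambda^2)^2>0$, which proves (ii) and (iii).
\end{proof}

\begin{lem}\label{crossing}
Consider an analytic family of waves, with parameter $\varepsilon$ in an interval. Suppose that at every marginal wave the real root $\ell$ of $q$, held fixed as a polynomial in $u$, satisfies $\partial_\varepsilon\Lambda(\ell^4)<0$. Then $\Delta$ has at most one zero. If it has one, it is positive to the left of that zero and negative to the right.
\end{lem}

\begin{proof}
The minimum of $\Lambda((X+Yu)^4)$ on $X^2+Y^2=1$ is continuous in $\varepsilon$ and has the sign of $\Delta$. At a marginal wave the real root is unique and exactly double, by Proposition \ref{quartic}. The minimum is therefore nondegenerate and locally analytic in $\varepsilon$, and its derivative is negative by hypothesis. A continuous function which crosses zero only downward does so at most once.
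\end{proof}

\subsection{Comparison of Waves}

We will use the following consequence of Rolle's theorem twice.

\begin{lem}\label{rolle}
Let $k\in\{3,4\}$, and let $H\in C^k[0,1]$ vanish to order at least $k-1$ at $0$ and at least $2$ at $1$. Suppose that on $(0,1)$ the function $H^{(k)}$ is the product of a positive function and a strictly increasing function. Then $H>0$ on $(0,1)$.
\end{lem}

\begin{proof}
If $H$ has at least $j$ zeros in $(0,1)$, Rolle's theorem gives at least $j+2$ zeros of $H^{(k-1)}$ and $j+1$ zeros of $H^{(k)}$ there. Hence $H$ has no zero in $(0,1)$, and $H^{(k)}$ has exactly one, lying between two zeros of $H^{(k-1)}$. To the left of it $H^{(k-1)}$ is strictly decreasing. Thus $H^{(k-1)}(0)>0$, and $H$ is positive near $0$.
\end{proof}

Let $\ell_0=(1-s)\sqrt\delta+s\sqrt{1+\delta}$ be the chord of $\sqrt Q$, and put
\[
h_0=\big(\sqrt{1+\delta}-\sqrt\delta\big)^2=\frac{1-\theta}{1+\theta}.
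\]
Then
\begin{equation}\label{chord}
Q-\ell_0^2=s(1-s)(h_0-h).
\end{equation}

\begin{prop}\label{compare}
\begin{enumerate}
\item[(i)] Suppose $h\not\equiv h_0$. If $h\le h_0$ on $[0,1]$ then $\Delta>0$, and if $h\ge h_0$ on $[0,1]$ then $\Delta<0$.
\item[(ii)] Consider two waves, possibly for different nonlinearities and ranges, such that $\phi_2/\phi_1$ is strictly increasing on $(0,1)$. Then $v_2<v_1$ on $(0,1)$. If the waves have the same $\delta$, then $q_2(\ell)<q_1(\ell)$ for all $\ell\ne0$.
\end{enumerate}
\end{prop}

\begin{proof}
If $h\ge h_0$, then \eqref{chord} gives $q(\ell_0)<\SM(\ell_0)=0$. If $h\le h_0$, it gives $q(\ell)>\SM(\ell^4\ell_0^{-3})$ for $\ell\ne0$. The right side is nonnegative because
\[
(\ell^4\ell_0^{-3})''=12\ell^2(\ell'\ell_0-\ell\ell_0')^2\ell_0^{-5}\ge0 .
\]
For (ii), the function $H=s(1-s)(v_1-v_2)$ has double zeros at both ends, and $H'''=\phi_1(C_2\phi_2/\phi_1-C_1)$ by \eqref{third}. Lemma \ref{rolle} shows that $v_2<v_1$. The functions $\ell^4(\delta+v_i)^{-3/2}$ have the same end values, so the last claim follows from \eqref{Sdef}.
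\end{proof}

\section{Local Analysis near a Marginal Wave}

We now vary the period with the trough and crest held fixed. We first show that a marginal wave always separates longer stable waves from shorter unstable ones. We then examine the limit of infinite period.

\subsection{Variation of the Period}

\begin{lem}\label{root}
At a marginal wave the real root of $q$ can be normalized as $\ell=1+\kappa s$ with $\kappa>0$. The function $y=\ell/\sqrt Q$ satisfies
\begin{equation}\label{balance}
\int_0^1\big(y^3-y(0)^3\big)\frac{d\omega}{s}=\int_0^1\big(y^3-y(1)^3\big)\frac{d\omega}{1-s}=0 .
\end{equation}
In particular $y(s_1)\le y(0)$ for some $s_1\in(0,1)$, and $y'$ has a zero in $(0,1)$.
\end{lem}

\begin{proof}
At a double root $\partial_\alpha q=\partial_\beta q=0$. This says that $\SM((1-s)y^3)=\SM(sy^3)=0$, which is \eqref{balance}. Choose the sign of $\ell$ so that $\ell'\ge0$, and take $\ell=-1$ if $\ell$ is constant. If $\ell(0)\le0$, then $y>y(0)$ on $(0,1]$ because $Q$ is strictly increasing. This contradicts \eqref{balance}. Hence $\ell(0)>0$ and $\ell'>0$. The last assertions follow from the first identity in \eqref{balance}.
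\end{proof}

The following condition involves only $f$ and the interval, and not the period.

\begin{df}
The nonlinearity $f$ is admissible on $[u_-,u_+]$ if $f''>0$ and $f'''>0$ there, and if, with $\eta=\min_{[0,1]}h\in(0,1)$,
\begin{equation}\label{adm}
\frac{h(s)}{1+sh(s)}<\frac{2\eta}{1+\eta}\qquad\text{for }0\le s\le1 .
\end{equation}
\end{df}

\begin{prop}\label{examples}
The nonlinearity is admissible in each of the following cases:
\begin{enumerate}
\item[(i)] $f''>0$, $f'''>0$ and $0\le4f''f''''<5(f''')^2$ on $[u_-,u_+]$;
\item[(ii)] $f(u)=u^{p+1}$ with $p>1$, and $u_->0$.
\end{enumerate}
\end{prop}

The proof is given in the appendix. Case (i) includes $f(u)=e^u$ on every interval.

\begin{lem}\label{trans1}
If $f$ is admissible, then $\partial_\delta q(\ell)<0$ at the root $\ell$ of every marginal wave.
\end{lem}

\begin{proof}
Let $\psi=\ell/Q$ and $\rho=\psi(1)/\psi(0)=(1+\kappa)\theta^2$. We first show that
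\begin{equation}\label{rho}
\rho\le\frac{1-\eta}{1+\eta}.
\end{equation}
Since the wave is marginal, Proposition \ref{compare}(i) gives $\eta\le h_0$, which is to say $\theta\le(1-\eta)/(1+\eta)$. If $(1+\kappa)\theta\le1$, then $\rho\le\theta$ and \eqref{rho} follows.

Otherwise $\kappa>1/\theta-1$, so that $\delta\kappa^2>\delta(1/\theta-1)^2=h_0\ge\eta$. The inequality $y(s_1)\le y(0)$ of Lemma \ref{root} reads $\delta(1+\kappa s_1)^2\le\delta+v(s_1)$. Cancelling $\delta$ and dividing by $s_1$, we obtain
\[
2\delta\kappa\le1-(1-s_1)h(s_1)-s_1\delta\kappa^2\le1-\eta .
\]
Since $1-\theta^2\ge4\eta/(1+\eta)^2$, it follows that
\[
\rho=\theta^2+(1-\theta^2)\delta\kappa\le1-\frac{(1-\theta^2)(1+\eta)}{2}\le\frac{1-\eta}{1+\eta}.
\]
This proves \eqref{rho}.

Now let $m=(1-s)\psi(0)+s\psi(1)$ be the chord of $\psi$. We have
\[
\ell=(1-s)\delta\psi(0)+s(1+\delta)\psi(1),\quad v=s\big(1-(1-s)h\big),\quad 1-v=(1-s)(1+sh).
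\]
Consequently
\begin{align*}
Q\,(m-\psi)&=(1-s)\psi(0)v-s\psi(1)(1-v)\\
&=s(1-s)\psi(0)(1+sh)\left(1-\frac{h}{1+sh}-\rho\right).
\end{align*}
By \eqref{adm} and \eqref{rho} this is positive on $(0,1)$. Finally $\SM(my^3)=0$ by Lemma \ref{root}, and so
\[
\partial_\delta q(\ell)=-\tfrac32\SM(\psi y^3)=\tfrac32\SM\big((m-\psi)y^3\big)<0,
\]
because $(m-\psi)y^3$ is positive on $(0,1)$ and vanishes at both ends.
\end{proof}

\subsection{Asymptotic Analysis near the Solitary Wave}

For $c$ near $c_*$ let $U_c$ be the solitary wave of speed $c$ on the background $u_-$. It satisfies $U_x^2=(U-u_-)^2(c-2F[u_-,u_-,U])$, and $c_*-2F[u_-,u_-,u]=\sigma(1-s)v/s$. Differentiating the quadrature for its momentum gives
\begin{equation}\label{VK}
\frac{d}{dc}\bigg|_{c=c_*}\int_\RM(U_c-u_-)^2dx=A^2\sigma^{-3/2}\,\VM,\qquad\VM:=\SM(s^4v^{-3/2}).
\end{equation}
Thus $\VM>0$ is the strict Vakhitov--Kolokolov condition. The behavior of long waves when $\VM\ne0$ is familiar from \cite{G,BJ,BMR}. We give a direct proof because we also need the case $\VM=0$.

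\begin{lem}\label{soliton}
Let $v\in C^1[0,1]$ satisfy $v(0)=0$, $v(1)=1$ and $v'>0$, and define $q$ and $\VM$ by \eqref{qdef} and \eqref{VK}. For all sufficiently small $\delta>0$ we have $q_{\min}>0$ if $\VM>0$, and $q_{\min}<0$ if $\VM\le0$.
\end{lem}

\begin{proof}
Write $q=\sum_j\binom4jb_j\alpha^{4-j}\beta^j$, where $b_j=\SM(s^j(1-s)^{4-j}Q^{-3/2})$. Note that $Q$ is comparable to $\delta+s$. For $j=1,2,3$,
\[
b_j=-\int_0^1s^{j-3/2}(1-s)^{5/2-j}Q^{-3/2}ds<0 .
\]
Hence $b_1=O(\delta^{-1})$, $b_2=O(|\log\delta|)$, and $b_3$ has a finite negative limit as $\delta\to0$. Next,
\[
b_0=\int_0^1\big(\delta^{-3/2}-(1-s)^3Q^{-3/2}\big)\frac{d\omega}{s}.
\]
The bracket is comparable to $\delta^{-3/2}\min(1,s/\delta)$, so $b_0$ is positive and comparable to $\delta^{-2}$. Finally the functions $s^4Q^{-5/2}$ are Lipschitz uniformly in $\delta\in[0,1]$. Thus $\partial_\delta b_4$ is bounded and $b_4=\VM+O(\delta)$.

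If $\VM>0$, substitute $\alpha=\delta^{1/2}\tilde\alpha$. The three middle coefficients then tend to zero, while the outer two stay above a positive constant. So $q$ is positive definite for small $\delta$.

If $\VM\le0$, take $\alpha=\delta^{3/4}$ and $\beta=1$. Then $q\le\VM+4b_3\delta^{3/4}+O(\delta)$, which is negative for small $\delta$.
\end{proof}

\begin{thm}\label{critical}
Let $f$ be admissible on $[u_-,u_+]$. There is a number $T_*\in(0,\infty]$ such that the wave with trough $u_-$, crest $u_+$ and period $T$ is modulationally unstable if $T<T_*$, marginal if $T=T_*$, and modulationally stable if $T>T_*$. Moreover
\[
T_*<\infty\quad\Longleftrightarrow\quad\frac{d}{dc}\bigg|_{c=c_*}\int_\RM(U_c-u_-)^2dx>0 .
\]
\end{thm}

\begin{proof}
By Lemmas \ref{crossing} and \ref{trans1}, the function $\delta\mapsto\Delta$ has at most one zero on $(0,\infty)$, and it can only pass from positive to negative values. As $\delta\to\infty$ we have $h_0\to0<\eta$, so $\Delta<0$ for large $\delta$ by Proposition \ref{compare}(i). A zero therefore exists if and only if $\Delta>0$ for small $\delta$. By Lemma \ref{soliton} this happens if and only if $\VM>0$. Since $T$ is a decreasing function of $\delta$, the theorem follows from \eqref{VK}.
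\end{proof}

\begin{corr}\label{order}
Let $f$ be admissible on $[u_-,u_+]$. If the solitary wave with background $u_-$ and crest $u_+$ violates the strict Vakhitov--Kolokolov condition, then every periodic wave with trough $u_-$ and crest $u_+$ is modulationally unstable. In all cases, a wave with negative orientation index is modulationally unstable.
\end{corr}

\begin{proof}
The first claim is the case $T_*=\infty$. By Proposition \ref{quartic}(iii) the orientation index is positive for $T>T_*$, and by continuity it is nonnegative at $T=T_*$. This gives the second claim.
\end{proof}

\section{Power Law Nonlinearities}

In this section $f(u)=u^{p+1}$ with $p>1$, and all waves are positive. Let $r=u_-/u_+\in(0,1)$. Then $\phi$ is a constant multiple of $(s+\nu)^{p-1}$, where $\nu=r/(1-r)$, so $v$ depends only on $p$ and $r$. Up to scaling and translation, the positive waves correspond one-to-one to the points $(r,\theta)$ of the open unit square.

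\subsection{The Stability Diagram}

\begin{thm}\label{diagram}
For each $p>1$ there is a function $\theta_p:(0,1)\to[0,1)$ such that the wave $(r,\theta)$ is modulationally stable if $\theta<\theta_p(r)$, marginal if $\theta=\theta_p(r)$, and modulationally unstable if $\theta>\theta_p(r)$. It has the following properties:
\begin{enumerate}
\item[(i)] Where it is positive, $\theta_p(r)$ is real analytic in $(p,r)$, strictly increasing in $r$ and strictly decreasing in $p$.
\item[(ii)] If $p\le4$, then $\theta_p(r)>0$ for all $r$. If $p<4$, then $\inf_r\theta_p(r)>0$.
\item[(iii)] If $p>4$, there is an $r_p\in(0,1)$ such that $\theta_p(r)>0$ if and only if $r>r_p$.
\end{enumerate}
\end{thm}

\begin{proof}
The existence of $\theta_p$ follows from Theorem \ref{critical} and Proposition \ref{examples}, and $\theta_p(r)>0$ exactly when $\VM=\VM(p,r)>0$. At a marginal wave $q_{\min}$ is analytic in $(\delta,p,r)$, as in Lemma \ref{crossing}, and its derivative in $\delta$ is nonzero. The implicit function theorem gives the analyticity in (i).

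Decreasing $r$, or increasing $p$, multiplies $\phi$ by a strictly increasing function of $s$. By Proposition \ref{compare}(ii) it strictly decreases $v$ on $(0,1)$. It therefore strictly decreases $q_{\min}$ at fixed $\delta$, and also $\VM$. This proves the rest of (i).

The comparison remains valid at $r=0$, where $\phi$ is a multiple of $s^{p-1}$ and
\[
v(s)=\frac{s(1-s^p)}{p(1-s)} .
\]
The function $v$ depends continuously in $C^1[0,1]$ on $r\in[0,1)$, and tends to $s$ as $r\to1$. Thus $\VM(p,\cdot)$ is continuous and strictly increasing on $[0,1)$, with limit $\SM(s^{5/2})>0$ as $r\to1$. At the other end,
\[
\VM(p,0)=-p^{3/2}\fp\frac{s\,ds}{(1-s^p)^{3/2}}=2\sqrt{\pi p}\;\frac{\Gamma(2/p)}{\Gamma(2/p-1/2)},
\]
which has the sign of $4-p$. This gives (iii) and the first part of (ii).

If $p<4$, Lemma \ref{soliton} provides a $\delta>0$ for which $q_{\min}>0$ at $r=0$. By comparison $q_{\min}>0$ for this $\delta$ and every $r$, which completes the proof of (ii).
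\end{proof}

\subsection{The Waves with $a=0$}

Along the family $a=0$ the trough moves, and Lemma \ref{trans1} alone does not control the number of transitions. We need a second direction in which the crossing has a definite sign. At a marginal wave with root $\ell$, replacing $R$ by $R+\varepsilon k$, for a quadratic polynomial $k$, changes $\Lambda(\ell^4)$ at the rate
\[
N(k)=\frac32\oint\ell^4k\,R^{-5/2}du .
\]
The choice $k=(u-u_-)(u_+-u)$ increases $\delta$ at fixed $u_\pm$. Hence Lemma \ref{trans1} states that
\begin{equation}\label{Nneg}
N\big((u-u_-)(u_+-u)\big)<0 .
\end{equation}
The next lemma is not restricted to power laws.

\begin{lem}\label{trans2}
Suppose that $f''>0$ and $f''''>0$ on $[u_-,u_+]$. At a marginal wave with root $\ell=1+\kappa s$, we have $N\big(\ell\,(u_+-u)\big)>0$.
\end{lem}

\begin{proof}
We change variables so as to send the zero of $\ell$ to infinity. Let
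\[
z=\frac{1-s}{1+\kappa s},\qquad W(z)=\frac{Q}{\delta\ell^2},\qquad G=W^{-3/2}.
\]
Then $z$ runs over $[0,1]$ and $G(1)=1$. We have
\[
\ell=\frac{1+\kappa}{1+\kappa z},\qquad 1-s=z\ell,\qquad s=\frac{(1-z)\ell}{1+\kappa},\qquad |ds|=\frac{\ell^2\,dz}{1+\kappa}.
\]
In the rest of the proof $d\omega=dz/\sqrt{z(1-z)}$, and $G$ and $W$ are regarded as functions of $z$.

For linear $m(s)$, the measure $m\ell^3(s(1-s)Q)^{-3/2}|ds|$ is a positive constant times $(m/\ell)\,G\,(z(1-z))^{-3/2}dz$. As $m$ varies, $m/\ell$ runs over all linear functions of $z$. The conditions for a double root therefore become
\begin{equation}\label{bal2}
\int_0^1\big(G-G(0)\big)\frac{d\omega}{z}=\int_0^1(G-1)\frac{d\omega}{1-z}=0 .
\end{equation}
After an integration by parts these are equivalent to
\begin{equation}\label{orth}
\int_0^1G'\,d\omega=\int_0^1zG'\,d\omega=0 .
\end{equation}
The same substitution shows that $N(\ell(u_+-u))$ is a positive multiple of
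\[
\fp\frac{(1+\kappa z)^2G^{5/3}}{z^{3/2}(1-z)^{5/2}}\,dz=N_0+2(1+\kappa)N_1+(1+\kappa)^2N_2,
\]
where we have written $1+\kappa z=(1-z)+(1+\kappa)z$ and
\[
N_j=\fp G^{5/3}z^{j-3/2}(1-z)^{-j-1/2}dz .
\]
Each of these three weights is $O(z^{-2})$ at infinity, so its finite part integral is zero. By the convexity of $t\mapsto t^{5/3}$ and \eqref{bal2},
\[
N_0=\int_0^1\big(G^{5/3}-G(0)^{5/3}\big)\frac{d\omega}{z}\ge0,\qquad
N_1=\int_0^1\big(G^{5/3}-1\big)\frac{d\omega}{1-z}\ge0 .
\]

It remains to show that $N_2>0$. The function $G^{5/3}-1-\frac53(G-1)$ is nonnegative and vanishes to second order at $z=1$. Therefore
\[
N_2\ge\frac53\fp\frac{z^{1/2}G\,dz}{(1-z)^{5/2}}
=-\frac{10}{9}\fp\frac{z^2G'\,d\omega}{1-z}
=\frac{10}{9}\int_0^1\frac{G'(1)-G'(z)}{1-z}\,d\omega .
\]
The first equality is an integration by parts. The second uses \eqref{orth} and $z^2/(1-z)=1/(1-z)-1-z$.

We now find the shape of $G'$. Since $f''''>0$ we have $Q'''(s)>0$, and direct differentiation gives
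\[
W'''(z)=-\frac{(1+\kappa)\,Q'''(s)}{\delta(1+\kappa z)^4}<0 .
\]
Thus $W'$ is strictly concave. By \eqref{orth}, the function $G'=-\frac32W^{-5/2}W'$ changes sign at least twice in $(0,1)$. Hence $W'$ has exactly two zeros $z_1<z_2$, and $G'$ is positive on $[0,z_1)$ and negative on $(z_1,z_2)$. On $(z_2,1]$ both $W$ and $W'$ are decreasing, so $G'$ is positive and increasing there.

In particular $G'(1)>0$, and $G'\le G'(1)$ on $[z_1,1]$. Comparing $1/(1-z)$ with $1/(1-z_1)$ on each side of $z_1$, and using \eqref{orth} once more, we obtain
\begin{align*}
\int_0^1\frac{G'(1)-G'}{1-z}\,d\omega
&\ge\frac{1}{1-z_1}\left(-\int_0^{z_1}G'\,d\omega+\int_{z_1}^1\big(G'(1)-G'\big)d\omega\right)\\
&=\frac{G'(1)}{1-z_1}\int_{z_1}^1d\omega>0 .\qedhere
\end{align*}
\end{proof}

A positive periodic solution of $u_{xx}+u^{p+1}=cu$ must have $c>0$, and by scaling we may take $c=1$. These solutions are then parameterized by $E\in(E_0,0)$, where $E_0=-p/(2p+4)$. As $E$ increases, $r$ decreases strictly from $1$ at the equilibrium to $0$ at the solitary wave.

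\begin{thm}\label{classical}
For the positive periodic waves with $f(u)=u^{p+1}$, $a=0$ and $c=1$, the following hold:
\begin{enumerate}
\item[(i)] If $1<p\le2$, every wave is modulationally stable.
\item[(ii)] If $2<p<4$, there is a unique marginal wave, with energy $E_p\in(E_0,0)$. The waves with $E<E_p$ are modulationally unstable, and those with $E>E_p$ are modulationally stable.
\item[(iii)] If $p\ge4$, every wave is modulationally unstable.
\end{enumerate}
\end{thm}

\begin{proof}
Let $n=p+2$. Since $a=0$, we may regard $R$ as a function of $w=u^2$. Factoring out its two zeros gives
\begin{equation}\label{even}
\sigma Q=(u+u_-)(u+u_+)\,\widehat Q(u^2),
\end{equation}
where $\widehat Q(w)$ is the divided difference of $\frac2nw^{n/2}$ at $u_-^2,w,u_+^2$. For $p\ge2$ the function $\widehat Q$ is nondecreasing.

We begin with (i). By \eqref{chord} and Proposition \ref{compare}(i), it is enough to show that $Q>\ell_0^2$ on $(0,1)$. If $p=2$, then $\widehat Q$ is constant, so $\sqrt Q$ is strictly concave by \eqref{even} and the claim is clear. If $1<p<2$, write $\sigma\ell_0^2=\gamma(u-t)^2$ with $\gamma>0$, and consider
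\[
H(u)=R(u)-\gamma(u-u_-)(u_+-u)(u-t)^2,\qquad u>0 .
\]
It has double zeros at $u_\pm$, and it is a combination of the powers $u^4,u^n,u^3,u^2,u,1$, where $3<n<4$. The coefficient of $u^4$ is positive. Suppose $H$ had a fifth positive zero, counted with multiplicity. By Descartes' rule for real exponents \cite[Part V]{PS}, its six coefficients would alternate in sign. Those of $u^3$ and $u$ would then be positive:
\[
-\gamma(u_-+u_++2t)>0,\qquad-\gamma t\big(2u_-u_++(u_-+u_+)t\big)>0 .
\]
This would give $-2u_-u_+/(u_-+u_+)<t<-(u_-+u_+)/2$, which is impossible because the harmonic mean is at most the arithmetic mean. Thus $H$ has no other zero and does not change sign. It is positive for large $u$, and hence on $(u_-,u_+)$. This proves (i).

Now let $p>2$, so that $f''''>0$. Rescale the waves so that $u_+=1$ and let $c$ vary instead. Then
\[
R=\frac2n(1-u^n)-c(1-u^2),\qquad c=\frac2n\,\frac{1-r^n}{1-r^2},
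\]
and $c$ is a strictly increasing function of $r$. Decreasing $r$ thus adds to $R$ a positive multiple of $u_+^2-u^2$.

At a marginal wave, Lemma \ref{root} shows that $\ell$ is a positive multiple of $u+\tau$ with $u_-+\tau>0$. At a zero of $y'$, equation \eqref{even} gives
\[
\frac{2}{u+\tau}=\frac{\partial_uQ}{Q}\ge\frac1{u+u_-}+\frac1{u+u_+}>\frac{2}{u+u_+},
\]
so $\tau<u_+$. We now apply $N$ to the identity
\[
(u_-+\tau)(u_+^2-u^2)=(u_-+u_+)(u+\tau)(u_+-u)-(u_+-\tau)(u-u_-)(u_+-u).
\]
Lemma \ref{trans2} and \eqref{Nneg} yield $N(u_+^2-u^2)>0$. By Lemma \ref{crossing}, with parameter $c$, the family contains at most one marginal wave. If there is one, the waves with smaller $r$ are stable and those with larger $r$ are unstable.

It remains to examine the ends of the family. As $r\to1$ we have $c\to1$, and the definitions give
\[
\frac hA\to\frac{p-1}{4}\ \text{ uniformly},\qquad A\delta\to\frac{3}{p+1},\qquad\frac{h_0}{A}\to\frac{p+1}{12}.
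\]
Since $p>2$, Proposition \ref{compare}(i) shows that $\Delta<0$ for $r$ near $1$, in agreement with \cite{HK}. As $r\to0$ we have $\theta^2=|R'(r)/R'(1)|\to0$. If $p<4$, Theorem \ref{diagram}(ii) gives $\Delta>0$ for small $r$, which proves (ii). If $p>4$, Theorem \ref{diagram}(iii) gives $\Delta<0$ for small $r$. Then there can be no marginal wave, and $\Delta<0$ throughout.

Finally let $p=4$, and suppose that some wave had $\Delta\ge0$. By the direction of crossing, some wave would have $\Delta>0$. By continuity this would persist, at the same $r$, for $p$ slightly larger than $4$. That contradicts what we have just proved.
\end{proof}

\begin{corr}
If $1<p\le2$, every positive periodic wave with $a\le0$ is modulationally stable. If $p\ge4$, every positive periodic wave with $a\ge0$ is modulationally unstable.
\end{corr}

\begin{proof}
For any $0<u_-<u_+$ there is a wave with this range and $a=0$, by \eqref{even}. Adding $\varepsilon(u-u_-)(u_+-u)$ to $R$ increases $\delta$ by $\varepsilon/\sigma$ and increases $a$ by $\varepsilon(u_-+u_+)/2$. The claims now follow from Theorems \ref{critical} and \ref{classical}.
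\end{proof}

\section{Concluding Remarks}

\subsection{Discussion}

Proposition \ref{compare}(i) locates the critical curve without any quadrature. For $p=2$ the function $h$ is constant, and we recover the modified KdV threshold $\theta_2(r)=(3r+1)/(r+3)$. For the non-integrable quartic equation, $p=3$, we have
\[
h=\frac{(1-r)(2r+2+u/u_+)}{3r^2+4r+3},
\]
and its two end values give
\[
\frac{5r(1+r)}{r^2+3r+6}\le\theta_3(r)\le\frac{6r^2+3r+1}{5(1+r)} .
\]
For instance, the wave with $a=0$ and $r=1/10$ has $\theta>0.26$, while the upper bound is less than $0.25$. By Theorem \ref{classical}, every quartic wave with $a=0$ whose trough is at least a tenth of its crest is unstable, although the solitary wave is stable.

The example $p=5$, $a=0$ is discussed in \cite{BJ} on the basis of spectra computed at several periods, all of which show a modulational instability. Theorem \ref{classical} proves that this instability is present at every period. The theorem also decides the case $p=4$, in which the leading term of the long wave expansion in \cite{BJ} vanishes.

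For $2<p<4$, the ratio $r$ of the marginal wave tends to $1$ as $p\downarrow2$ and to $0$ as $p\uparrow4$. This follows from the continuity of $\Delta$ in $p$, together with parts (i) and (iii) of Theorem \ref{classical}. The thresholds for small waves and for solitary waves are thus the two ends of one curve of marginal waves.

\subsection{Open Problems and Concluding Remarks}

We have not treated sign-changing waves of the power law equation, for which $f''$ vanishes within the range of the wave. Nor have we counted the transitions as $E$ varies at fixed $c$ and fixed $a\ne0$. Theorem \ref{diagram} classifies all such positive waves, but it does not say how often these particular families meet the critical curve.

Admissibility is used only to obtain a pointwise inequality in Lemma \ref{trans1}, where an averaged inequality would be enough. We do not know whether Theorem \ref{critical} holds for every nonlinearity with $f''>0$ and $f'''>0$.

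\section{Appendix}

\subsection{Verification of Admissibility}

Here we prove Proposition \ref{examples}. Note that $h'(s)$ is a positive multiple of a fifth order divided difference of $F$, and hence of an average of $f''''$.

In case (i) the function $h$ is nondecreasing, so $\eta=h(0)$. Consider
\[
H=(1-\eta s)\,s(1-s)v-(1-\eta)s^2(1-s)=s^2(1-s)^2\big(\eta-(1-\eta s)h\big).
\]
It vanishes to third order at $0$ and to second order at $1$. By \eqref{third},
\[
H''''=C\big(4\eta\phi-(1-\eta s)\phi'\big)=C\phi'\left(\eta\Big(s+\frac{4\phi}{\phi'}\Big)-1\right).
\]
Here $\phi'>0$, and $(s+4\phi/\phi')'=5-4\phi\phi''/\phi'^2>0$ by hypothesis. Lemma \ref{rolle} gives $H>0$ on $(0,1)$. Thus $h/(1+sh)\le\eta$ on $[0,1]$, and \eqref{adm} follows because $\eta<1$.

For the power law we have $f''f''''/(f''')^2=(p-2)/(p-1)$, so the range $p\ge2$ falls under case (i). Let $1<p<2$. Then $h$ is decreasing and $\eta=h(1)$, so it suffices to prove that
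\begin{equation}\label{product}
\frac{h(0)}{h(1)}\,\big(1+h(1)\big)<2 .
\end{equation}
We have $1+h(1)=v'(1)=F[u_-,u_+,u_+,u_+]/F[u_-,u_-,u_+,u_+]$. The integral formula for divided differences then gives
\[
\frac{h(0)}{h(1)}=\frac{\int_0^1\phi'\,s(1-s)^2ds}{\int_0^1\phi'\,s^2(1-s)\,ds},\qquad
1+h(1)=\frac{\int_0^1\phi\,s^2ds}{2\int_0^1\phi\,s(1-s)\,ds},
\]
where we may take $\phi=(s+\nu)^{p-1}$ with $\nu>0$.

The first ratio is the mean of the decreasing function $(1-s)/s$ with weight $\phi's^2(1-s)$. Since $\phi'/s^{p-2}$ is increasing, Chebyshev's integral inequality shows that this mean is at most its value for $\nu=0$, which is $2/p$.

The second ratio is the mean of the increasing function $s/(2(1-s))$ with weight $\phi s(1-s)$. Since $\phi/s^{p-1}$ is decreasing, this mean is also at most its value for $\nu=0$, which is $(p+1)/2$.

The product is at most $(p+1)/p<2$. This proves \eqref{product}, and with it the proposition. \qed

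\end{document}
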